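# The minimal number of modes in the phase-space input-output relation of second-order nonlinear interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $\chi^{(2)}$ interaction connecting $N$ occupied input modes to $M$ selected output modes acts on the Wigner function by a Gaussian convolution and a rescaling. Hubenschmid and Christiansen showed, under nondegeneracy assumptions, that $\min\{N,M\}$ effective modes suffice for this description. Here we determine the smallest possible number. It is the number $k$ of negative eigenvalues of a Hermitian matrix formed from the gain and the noise of the interaction. We derive an exact $k$-mode relation, valid for all input states and without nondegeneracy assumptions. We then prove that no relation of this type has fewer modes, even if the input is first processed by an arbitrary non-Gaussian measurement. We also bound the error caused by using fewer modes and find the leading-order number of modes at finite accuracy. For frequency conversion with square-integrable kernels, $k$ is bounded independently of $N$ and $M$.

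## I. Introduction

Pulsed nonlinear optics couples a continuum of frequencies, so a tractable description has to single out a few broadband modes. One input pulse feeds at most two output modes of a parametric amplifier [2], and the state of these modes can be calculated without ancillary modes [3]. For $N$ input modes and $M$ arbitrary output modes, Hubenschmid and Christiansen [1] introduced a generalized Bloch-Messiah decomposition (GBMD), based on Ref. [4]. Their main result expresses the output Wigner function as the smoothed and rescaled Wigner function of $\min\{N,M\}$ effective input modes.

This number follows from the size of the gain matrix. It ignores the strength of the interaction and grows without bound as more modes are included. The relation also requires an invertible noise matrix and a symplectically nondegenerate gain matrix.

The main result of this work is the relation in Eq. (10), together with a proof that its number of modes, $k\le\min\{N,M\}$, is optimal. We obtain it by diagonalizing gain and noise simultaneously. Optimality follows from a matrix inequality, Eq. (13), which classifies all exact relations built from smoothing and rescaling. Equations (15) and (16) extend the result to finite accuracy.

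Several related results are known.

- Normal forms of multimode Gaussian channels were given in Refs. [5,6].
- Our condition $k=0$ is the known criterion for a channel to make all Gaussian measurements jointly measurable [7,8].
- The compression of measurements into a smaller quantum system and classical data was introduced in Ref. [9] and extended to continuous variables in Ref. [10]. These works count Hilbert-space dimensions. The symplectic rank [11] counts the non-Gaussian modes of a state.
- Shchukin and van Loock [12] showed that a Gaussian channel which is not entanglement breaking has no entanglement-breaking branch. Our Eq. (13) is a rigidity statement of the same kind, related to Hardy's uncertainty principle [13].

The criteria of Refs. [7,8,12] decide whether any quantum system has to be kept. To our knowledge, the number of modes that has to be kept has not been determined before.

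Section II fixes the notation and Sec. III presents the decomposition. Section IV states the results, Sec. V applies them to three examples, and Sec. VI concludes. The derivations are given in the Appendices.

## II. A brief review of the operator input-output relation

We order the quadratures as $\hat\Gamma=(\hat x_1,\hat p_1,\hat x_2,\hat p_2,\dots)^T$, with $[\hat\Gamma_a,\hat\Gamma_b]=i\Omega_{ab}$. The size of $\Omega$ follows from the context. The characteristic function $\chi(\ell)=\mathrm{tr}[\hat\rho\,e^{i\ell^T\hat\Gamma}]$ is the Fourier transform of the Wigner function $W$. For $Y\ge0$, we write $G_Y$ for the Gaussian probability distribution with Fourier transform $e^{-\ell^TY\ell/4}$. The matrix $Y$ may be singular, and $Y=\mathbb I$ gives the vacuum.

With a classical pump, the selected output quadratures are [1]

$$\hat\Gamma_{\rm out}=A\hat\Gamma_{\rm in}+B\hat\Gamma_\perp ,\tag{1}$$

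where $A\in\mathbb R^{2M\times2N}$ and the modes in $\hat\Gamma_\perp$ are in the vacuum. Define $Y=BB^T$, called $\mathrm{cov}_B$ in Ref. [1], and $\Sigma=A\Omega A^T$. Our only assumption is that the commutators are conserved,

$$\Omega=\Sigma+B\Omega B^T .\tag{2}$$

Equation (1) implies

$$\chi_{\rm out}(\ell)=\chi_{\rm in}(A^T\ell)\,e^{-\ell^TY\ell/4}.\tag{3}$$

The central quantities of this work are

$$H=Y+i\Sigma,\qquad k=\text{number of negative eigenvalues of }H.\tag{4}$$

The nonzero eigenvalues of $i\Sigma$ come in pairs of opposite sign. Since $H\ge i\Sigma$, we have $k\le\frac12\operatorname{rank}\Sigma\le\min\{N,M\}$.

## III. The noise-adapted Bloch-Messiah decomposition

A transformation of the input has to be symplectic in order to define new modes. At the output we only need coordinates for the argument of $W_{\rm out}$, so any invertible matrix is allowed. This freedom suffices to diagonalize the noise as well.

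Let $2n=\operatorname{rank}\Sigma$ and $n'=\operatorname{rank}A-2n$. In Appendix A we construct an invertible matrix $T$ and a symplectic matrix $S$ such that

$$A=T^{-1}PS,\qquad TYT^T=\operatorname{diag}(y_1,\dots,y_{2M}).\tag{5}$$

From now on, $\hat x_j,\hat p_j$ denote the components of $S\hat\Gamma_{\rm in}$. The matrix $P$ selects some of them,

$$PS\hat\Gamma_{\rm in}=(\hat x_1,\hat p_1,\dots,\hat x_n,\hat p_n,\ \hat x_{n+1},\dots,\hat x_{n+n'},\ 0,\dots,0)^T.\tag{6}$$

Each of the first $n$ modes has an input-referred noise $\nu_j=\sqrt{y_{2j-1}y_{2j}}$, and we order these as $\nu_1\le\dots\le\nu_n$. The construction gives $y_{2j-1}=y_{2j}$ whenever $\nu_j>0$, and $y_a>0$ for $a>2n$. Moreover,

$$k=\#\{j:\nu_j<1\}.\tag{7}$$

If $\Sigma$ is invertible, the numbers $\pm\nu_j$ are the eigenvalues of $i\Sigma^{-1}Y$. Analogous symplectic eigenvalues quantify the steering of Gaussian states [14].

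## IV. The minimal input-output relation in phase space

### A. Reduction to $k$ modes

Smoothing a Wigner function with one unit of vacuum noise gives the heterodyne distribution [15]. A mode with $\nu_j\ge1$ can therefore be replaced by the result of a measurement. The same holds for a mode of which only one quadrature reaches the output.

We split $T\gamma=(\gamma_{\rm s},\gamma_{\rm c})$ into system coordinates $\gamma_{\rm s}\in\mathbb R^{2k}$ and classical coordinates $\gamma_{\rm c}$. Accordingly, $TYT^T=Y_{\rm s}\oplus Y_{\rm c}$. Following Eq. (6), we write

$$\gamma_{\rm c}=(\zeta_{k+1},\dots,\zeta_n,\ s_1,\dots,s_{n'},\ \gamma_{\rm e}),$$

with $\zeta_j\in\mathbb R^2$ and $s_j\in\mathbb R$. Let $Y_{\rm e}$ be the block of $Y_{\rm c}$ belonging to $\gamma_{\rm e}$. On the modes $j>k$ we define the positive operator

$$\hat E(\gamma_{\rm c})=G_{Y_{\rm e}}(\gamma_{\rm e})\prod_{j=k+1}^{n}\frac{\hat\rho_{{\rm th},j}(\zeta_j)}{2\pi}\prod_{j=1}^{n'}G_{y_{2n+j}}(s_j-\hat x_{n+j}).\tag{8}$$

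Here $\hat\rho_{{\rm th},j}(\zeta)$ is the thermal state of mode $j$ with $(\nu_j-1)/2$ photons, displaced to $\zeta$. These operators form a measurement. Its probability density $p$ and the conditional $k$-mode state are given by

$$p(\gamma_{\rm c})\,\hat\rho(\gamma_{\rm c})=\mathrm{tr}_{j>k}\big[\hat E(\gamma_{\rm c})\hat\rho_{\rm in}\big].\tag{9}$$

**Result 1** (Appendix B). *For all $A,B$ obeying Eq. (2) and every input state,*

$$W_{\rm out}(\gamma)=|\det T|\;p(\gamma_{\rm c})\,\big(W_{\hat\rho(\gamma_{\rm c})}*G_{Y_{\rm s}}\big)(\gamma_{\rm s}).\tag{10}$$

This formula covers $M<N$, $M=N$ and $M>N$. It contains no additional integral over measurement results, because $\gamma$ fixes $\gamma_{\rm c}$. The partial trace of Ref. [1] is replaced by the weighted partial trace in Eq. (9), and the convolution is $2k$-dimensional.

For $k=0$, Eq. (10) is nonnegative for every input. For $k\ge1$, place one photon in mode 1 and the vacuum in the other modes of $S\hat\Gamma_{\rm in}$. The convolution at $\gamma_{\rm s}=0$ is then a positive multiple of

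$$\frac{y_1}{1+y_1}+\frac{y_2}{1+y_2}-1=\frac{\nu_1^2-1}{(1+y_1)(1+y_2)}<0 .$$

Thus Wigner negativity can reach the output exactly when $k\ge1$.

### B. Optimality

We now allow the most general preprocessing. A *reduction* applies an arbitrary quantum instrument to the input. The instrument need not be Gaussian, but it does not depend on the input state. It yields an outcome $\lambda$ with distribution $\mu$, and a state $\hat\rho_\lambda$ of $r_\lambda$ modes. The Wigner function of this state is rescaled, displaced and smoothed,

$$W_{\rm red}(\gamma)=\int\mu(d\lambda)\int W_{\hat\rho_\lambda}(\gamma')\,G_{Y_\lambda}(\gamma-X_\lambda\gamma'-d_\lambda)\,d\gamma' .\tag{11}$$

The outcomes lie in a standard Borel space. The quantities $X_\lambda\in\mathbb R^{2M\times2r_\lambda}$, $d_\lambda\in\mathbb R^{2M}$ and $Y_\lambda\ge0$ are arbitrary measurable functions of $\lambda$. The precise meaning of Eq. (11) is

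$$\chi_{\rm red}(\ell)=\int\mu(d\lambda)\,\chi_{\hat\rho_\lambda}(X_\lambda^T\ell)\,e^{i\ell^Td_\lambda-\ell^TY_\lambda\ell/4}.\tag{12}$$

Smoothing with a non-Gaussian probability distribution is included, since $\lambda$ can contain a random displacement. Some restriction on the last step is unavoidable, because any number of modes can be encoded unitarily into one.

A reduction is *exact* if $\chi_{\rm red}=\chi_{\rm out}$ for all inputs. The relation of Ref. [1] is an exact reduction with a single outcome and $\min\{N,M\}$ modes. Equation (10) is one with $\lambda=\gamma_{\rm c}$ and $k$ modes.

**Result 2** (Appendix C). *Every exact reduction satisfies*

$$H_\lambda:=Y_\lambda+iX_\lambda\Omega X_\lambda^T\le H,\qquad\text{and hence}\qquad r_\lambda\ge k,\tag{13}$$

*outside a set of outcomes that has probability zero for all inputs. Conversely, let $H'\le H$ be Hermitian with $\operatorname{Re}H'\ge0$. Then there is an exact reduction with a Gaussian instrument, $H_\lambda=H'$ and $r_\lambda=\frac12\operatorname{rank}\operatorname{Im}H'$.*

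The minimal number of modes is therefore $k$. An exact reduction cannot use fewer modes even for a small fraction of its outcomes.

The individual terms of Eq. (11) need not be Wigner functions of states. One may require in addition that each pair $(X_\lambda,Y_\lambda)$ be a physical Gaussian channel, which means $H_\lambda\ge i\Omega$ [6]. Result 2 then gives the minimum

$$\min\big\{\tfrac12\operatorname{rank}\operatorname{Im}H' :\ i\Omega\le H'\le H\big\}.\tag{14}$$

This is the number of modes that a sender must transmit, besides classical data, for a Gaussian receiver to prepare the output state. Non-Gaussian operations do not help the sender. Equation (14) vanishes exactly under Holevo's criterion for entanglement breaking [16].

### C. Finite accuracy

For fixed $\ell$, the function $t\mapsto\chi_{\rm red}(t\ell)$ is the Fourier transform of a probability distribution. This distribution is the prediction for homodyne detection of $\ell^T\hat\Gamma_{\rm out}$. We define the *error* $\epsilon$ as the supremum, over inputs and over $\ell$, of its total variation distance from the true distribution.

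Let $h_m$ be the polynomials defined by $\prod_{j=1}^q(1-\nu_js)^{-1}=\sum_mh_m(\nu_1,\dots,\nu_q)s^m$, and let $[x]_+=\max\{x,0\}$.

**Result 3** (Appendix D). *If $r_\lambda\le r$ for all outcomes, then for all integers $m\ge1$ and $r<q\le k$,*

$$\epsilon\ \ge\ \binom{4m}{2m}^{-1}\left[1-\frac{h_m(\nu_1,\dots,\nu_q)}{\binom{m+q-r-1}{m}}\right]_+^2 .\tag{15}$$

*Let $\kappa=\sum_{j\le k}(1-\nu_j)$. For $k\ge1$ and $0<\epsilon\le1$, the smallest number of modes $r(\epsilon)$ allowing an error of at most $\epsilon$ obeys*

$$\kappa-\sqrt{6\epsilon}\,k\ \le\ r(\epsilon)\ \le\ \kappa+128\,\epsilon^{-3}(1+\ln k).\tag{16}$$

Since $h_m(\nu_1,\dots,\nu_k)\le\binom{m+k-1}{m}\nu_k^m$ tends to zero with growing $m$, Eq. (15) gives $r(\epsilon)=k$ for all sufficiently small $\epsilon$. If instead $k\to\infty$ first and $\epsilon\to0$ afterwards, Eq. (16) gives $[r(\epsilon)-\kappa]/k\to0$.

Close to the threshold $\nu_j=1$, the bound in Eq. (15) is exponentially small. This cannot be avoided in general. For $k=2$ and $\nu_1=\nu_2=1-\Delta$, the optimal error with one mode lies between $\exp[-O(\Delta^{-1}\ln\Delta^{-1})]$ and $\frac{\Delta}{1-\Delta}e^{-1/\Delta}$ as $\Delta\to0$ (Appendix D 3).

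## V. Examples

### A. A single output mode

In electro-optic sampling $M=1$, so $\Sigma=\tau\Omega$ with a real number $\tau$. Then $k=1$ if $\det Y<\tau^2$, and $k=0$ otherwise. Equation (2) gives $Y+i(1-\tau)\Omega=B(\mathbb I+i\Omega)B^T\ge0$, so $\det Y\ge(1-\tau)^2$.

Hence $k=0$ whenever $\tau\le1/2$, for any $N$. The output Wigner function is then the outcome distribution of the Gaussian measurement in Eq. (8). This includes the point $\tau=0$, which the GBMD excludes.

For $N=1$ we have $\tau=\det A$, and $\nu_1^2$ equals the product $\sigma_x\sigma_p$ of Ref. [1]. Thus $\det A<0$ forces $\sigma_x\sigma_p>1$. The values quoted for parameter set (iii) in Sec. VII A of Ref. [1] violate this constraint, so the negativity obtained from them is incompatible with Eq. (2).

### B. Frequency conversion with many modes

Suppose that the output modes are orthogonal to the input modes, as in THz-to-optical conversion. Label each quadrature $\hat x(f)$ by a mode function $f$, regarded as a vector in a real Hilbert space. We can then write the Bogoliubov transformation as $\hat x_{\rm out}(f)=\hat x_{\rm in}(f+\mathcal Ef)$.

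Let $\Pi$ project onto the input modes. For $z$ in the complexified span of the output modes, we have $A^Tz=\Pi\mathcal Ez$ and $B^Tz=z+(1-\Pi)\mathcal Ez$. Since $z^\dagger Hz\ge|B^Tz|^2-|A^Tz|^2$, the condition $z^\dagger Hz<0$ implies

$$|z|\le|B^Tz|+|(1-\Pi)\mathcal Ez|<|\Pi\mathcal Ez|+|(1-\Pi)\mathcal Ez|\le\sqrt2\,|\mathcal Ez| .$$

By the min-max principle, $\mathcal E$ has at least $k$ singular values above $1/\sqrt2$.

For the evolution operator of Ref. [1], with squeezing kernel $J$ and beam-splitting kernel $K$, we have $1+\mathcal E=e^{\mathcal L}$. The Hilbert-Schmidt norm $\Lambda$ of $\mathcal L$ is given by $\Lambda^2=2\iint(|J|^2+|K|^2)$. Therefore

$$k\le2\|\mathcal E\|_{\rm HS}^2\le2(e^\Lambda-1)^2,\tag{17}$$

independently of $N$ and $M$.

As a solvable case, consider a passive converter with $N=M$ Schmidt modes of efficiencies $\eta_j$. Then $\nu_j=(1-\eta_j)/\eta_j$, and $k$ counts the efficiencies above $1/2$. For $\eta_j=\sin^2(0.8^{\,j-1}\pi/2)$, we obtain $k=4$ for every $N\ge4$, whereas the GBMD retains all $N$ modes.

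### C. Freely chosen output modes

If the whole output field is accessible, one can always achieve $k=N$ with only $M=N$ output modes. The inverse Bogoliubov transformation writes the $N$ input position quadratures as output quadratures $\hat x_{\rm out}(w_j)$. These commute, so the overlaps of the $w_j$ are real. Real linear combinations of the $w_j$ therefore give $N$ orthonormal output modes.

The position quadratures of these modes contain no contribution from $\hat\Gamma_\perp$. Listing positions before momenta and using Eq. (2), we find

$$Y=\begin{pmatrix}0&0\\0&*\end{pmatrix},\qquad\Sigma=\begin{pmatrix}0&\mathbb I\\-\mathbb I&*\end{pmatrix}.$$

The matrix $\Sigma^{-1}Y$ is nilpotent, so all $\nu_j$ vanish. This optimal choice has a singular noise matrix. It lies outside the assumptions of Ref. [1] and is covered by Eq. (10).

## VI. Conclusions

The phase-space input-output relation of a classically pumped $\chi^{(2)}$ interaction needs exactly as many modes as $BB^T+iA\Omega A^T$ has negative eigenvalues. A Gaussian measurement attains this number, and no other instrument improves on it. For many modes and a small fixed homodyne error, the number drops to $\kappa$ in leading order.

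These statements concern relations that hold for all inputs. A particular state may have a simpler description, and the cost of evaluating Eq. (9) depends on how the state is given. A closed form for the minimum in Eq. (14) remains open.

## Appendix A: Construction of the decomposition

Every subspace $\mathcal V$ has a complement that is orthogonal to it with respect to $Y\ge0$. To see this, take a basis of any complement. From each basis vector $\ell$, subtract a vector $\ell'\in\mathcal V$ such that $Y^{1/2}\ell'$ is the orthogonal projection of $Y^{1/2}\ell$ onto $Y^{1/2}\mathcal V$.

Applying this twice to $\ker A^T\subset\ker\Sigma\subset\mathbb R^{2M}$ gives a $Y$-orthogonal decomposition

$$\mathbb R^{2M}=\mathcal V_1\oplus\mathcal V_2\oplus\mathcal V_3,\qquad\mathcal V_3=\ker A^T,\qquad\mathcal V_2\oplus\mathcal V_3=\ker\Sigma .$$

Here $\dim\mathcal V_1=2n$ and $\dim\mathcal V_2=n'$, and $\Sigma$ is a symplectic form on $\mathcal V_1$.

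We use the semidefinite version of Williamson's theorem [17]. It states that a positive semidefinite quadratic form on a symplectic space is, in suitable symplectic coordinates, a sum with one term per mode. Each term is $\nu_j(x_j^2+p_j^2)$ with $\nu_j>0$, or $x_j^2$, or zero.

Apply this theorem to $Y$ on $\mathcal V_1$, and choose $Y$-orthogonal bases of $\mathcal V_2$ and $\mathcal V_3$. The resulting basis vectors $t_a$ form the rows of $T$. Then $TYT^T$ is diagonal and $T\Sigma T^T=\Omega\oplus0$.

The vectors $A^Tt_a$ with $a\le2n+n'$ are linearly independent, and the others vanish. Their symplectic products are $t_a^T\Sigma t_b$, which are those of the quadratures listed in Eq. (6). They can thus be completed to a symplectic basis, which forms the rows of $S$. This proves Eq. (5).

If $y_a=0$ for some $a>2n$, then $B^Tt_a=0$ and $\Sigma t_a=0$. Equation (2) would give $\Omega t_a=0$, which is impossible.

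Finally, $THT^T$ is the direct sum of the positive numbers $y_a$, $a>2n$, and the blocks

$$\begin{pmatrix}y_{2j-1}&i\\-i&y_{2j}\end{pmatrix}.$$

Each block has a nonnegative trace and determinant $\nu_j^2-1$. Sylvester's law of inertia gives Eq. (7).

## Appendix B: The $k$-mode relation

Write $PS\hat\Gamma_{\rm in}=(\hat\Gamma_{\rm s},\hat\Gamma_{\rm c})$. The overlap formula $\mathrm{tr}[\hat\rho\hat\rho']=2\pi\int W_{\hat\rho}W_{\hat\rho'}$ and the spectral theorem give, respectively,

$$\int e^{i\ell^T\zeta}\,\frac{\hat\rho_{{\rm th},j}(\zeta)}{2\pi}\,d^2\zeta=e^{i(\ell_1\hat x_j+\ell_2\hat p_j)}e^{-\nu_j|\ell|^2/4},\qquad\int e^{i\ell s}G_y(s-\hat x)\,ds=e^{i\ell\hat x}e^{-y\ell^2/4}.$$

The factors of Eq. (8) act on different modes, so

$$\int e^{i\ell_{\rm c}^T\gamma_{\rm c}}\hat E(\gamma_{\rm c})\,d\gamma_{\rm c}=e^{i\ell_{\rm c}^T\hat\Gamma_{\rm c}}\,e^{-\ell_{\rm c}^TY_{\rm c}\ell_{\rm c}/4}.$$

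Setting $\ell_{\rm c}=0$ shows that $\hat E$ is a normalized measurement.

By Eq. (9), the Fourier transform of $p(\gamma_{\rm c})(W_{\hat\rho(\gamma_{\rm c})}*G_{Y_{\rm s}})(\gamma_{\rm s})$ with respect to $\gamma_{\rm s}$ is

$$\mathrm{tr}\big[\hat\rho_{\rm in}\,e^{i\ell_{\rm s}^T\hat\Gamma_{\rm s}}\hat E(\gamma_{\rm c})\big]\,e^{-\ell_{\rm s}^TY_{\rm s}\ell_{\rm s}/4}.$$

Its modulus is at most $p(\gamma_{\rm c})$, so it is integrable over $\gamma_{\rm c}$. Transforming this variable as well gives

$$\mathrm{tr}\big[\hat\rho_{\rm in}\,e^{i\ell^TPS\hat\Gamma_{\rm in}}\big]\,e^{-\ell^TTYT^T\ell/4}=\chi_{\rm out}(T^T\ell).$$

This is the Fourier transform of $W_{\rm out}(T^{-1}\,\cdot\,)/|\det T|$. Both sides of Eq. (10) are bounded and continuous, so they agree at every point.

## Appendix C: Classification of exact reductions

### 1. Sufficiency

The construction is an instance of a quasifree quantum-classical channel [18]. Let $H'=Y'+iZ\le H$ with $Y'\ge0$. The complex conjugate of $H-H'$ is positive semidefinite, so we can write $(Y-Y')+i(Z-\Sigma)=VV^\dagger$.

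Take $2M$ ancillary vacuum modes with annihilation operators $\hat a$, and set

$$\hat Q=A\hat\Gamma_{\rm in}+(V\hat a+V^*\hat a^\dagger)/\sqrt2 .$$

Then $[\hat Q_a,\hat Q_b]=iZ_{ab}$ and $\langle e^{i\ell^T\hat Q}\rangle=\chi_{\rm in}(A^T\ell)\,e^{-\ell^T(Y-Y')\ell/4}$.

Choose an invertible $R$ with $RZR^T=\Omega\oplus0$, where the first block has size $2r=\operatorname{rank}Z$. The first $2r$ components of $R\hat Q$ define $r$ modes. The remaining components commute with these and with each other. We measure them, call the result $\lambda$, and keep only the $r$ modes.

Write $R^{-1}=(X\ \ X')$, where $X$ has $2r$ columns. Then $X\Omega X^T=Z$. With $X_\lambda=X$, $d_\lambda=X'\lambda$ and $Y_\lambda=Y'$, Eq. (12) equals Eq. (3).

### 2. Reference modes

Consider any reduction with error $\epsilon$, and put $Z_\lambda=X_\lambda\Omega X_\lambda^T$. As in Refs. [8,12], we probe it with an entangled state.

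Add $N$ reference modes, and let $\hat\Gamma'$ list their quadratures with the signs of the momenta reversed. Thus $[\hat\Gamma'_a,\hat\Gamma'_b]=-i\Omega_{ab}$. For any small $\delta>0$, there is a product of two-mode squeezed vacua in which the commuting variables $\hat\Gamma_{\rm in}-\hat\Gamma'$ have distribution $G_{\delta\mathbb I}$.

Applying the instrument yields an outcome distribution $\mu_\delta$ and conditional states $\hat\sigma_\lambda$ of the retained and reference modes [19]. The input marginal is a thermal state of full support. A set of outcomes of $\mu_\delta$-measure zero therefore has probability zero for every input.

Define the noise operators

$$\hat{\mathcal N}_\lambda=X_\lambda\hat\Gamma_\lambda+d_\lambda-A\hat\Gamma',\qquad[\hat{\mathcal N}_{\lambda,a},\hat{\mathcal N}_{\lambda,b}]=i(Z_\lambda-\Sigma)_{ab},\tag{C1}$$

where $\hat\Gamma_\lambda$ belongs to the retained modes. For given $\ell$, draw $\lambda$, measure $\ell^T\hat{\mathcal N}_\lambda$ in $\hat\sigma_\lambda$, and add independent noise with distribution $G_{\ell^TY_\lambda\ell}$. Call the result $\xi_\ell$. We claim that

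$$\text{the law of }\xi_\ell\text{ is within total variation distance }\epsilon\text{ of }G_{\ell^T(Y+\delta AA^T)\ell}.\tag{C2}$$

The observable $\ell^TA\hat\Gamma'$ can be measured before the instrument acts. Its result $x'$ leaves the input in a conditional state. Given $x'$, the variable $\xi_\ell+x'$ follows the homodyne distribution that the reduction predicts for this state.

Replacing the prediction by the true distribution changes the law of $\xi_\ell$ by at most $\epsilon$. The new law is that of

$$\ell^T(\hat\Gamma_{\rm out}-A\hat\Gamma')=\ell^TA(\hat\Gamma_{\rm in}-\hat\Gamma')+\ell^TB\hat\Gamma_\perp ,$$

which is the Gaussian in Eq. (C2).

### 3. An exponential uncertainty relation

Let $\hat u,\hat v$ be real affine functions of quadratures with $[\hat u,\hat v]=ic$. Put $\hat u_\theta=\hat u\cos\theta+\hat v\sin\theta$, and let a bar denote the average over $\theta\in[0,2\pi]$. For every state, every real $t$ and every continuous real function $\psi$,

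$$\overline{\langle e^{t\hat u_\theta}\rangle\,e^{\psi(\theta)}}\ \ge\ \exp\big(|c|t^2/4+\overline\psi\big).\tag{C3}$$

For $c=0$, the two observables have a joint distribution. The claim follows from Jensen's inequality in $\theta$, applied to each pair of values.

For $c\ne0$, rescaling and, if necessary, reflecting $\hat v$ and $\theta$ reduces the claim to $c=1$. Then $(\hat u+i\hat v)/\sqrt2$ is an annihilation operator. The Husimi function of this mode has the form $e^{-|\alpha|^2}F(\alpha)$, where $F$ is a sum of squared moduli of entire functions. Hence $\ln F$ is subharmonic.

The marginals of the Husimi function are the quadrature distributions with added vacuum noise. With $w=te^{i\theta}/\sqrt2$, this gives

$$\langle e^{t\hat u_\theta}\rangle=e^{-|w|^2/2}\int e^{-|\alpha|^2+w^*\alpha+w\alpha^*}F(\alpha)\,d^2\alpha=e^{t^2/4}\int e^{-|\alpha|^2}F(\alpha+w)\,d^2\alpha .$$

By Jensen's inequality and the sub-mean-value property,

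$$\overline{F(\alpha+w)\,e^{\psi}}\ge\exp\big(\overline{\ln F(\alpha+w)}+\overline\psi\big)\ge F(\alpha)\,e^{\overline\psi}.$$

Integration against $e^{-|\alpha|^2}$ proves Eq. (C3). All integrands are nonnegative, so no finiteness assumption is needed.

### 4. Necessity

Let $\epsilon=0$ and $D_\lambda=Y+\delta AA^T-Y_\lambda$. Evaluating the mean of $e^{t\xi_\ell}$ with Eq. (C2) gives

$$\int\mu_\delta(d\lambda)\,\big\langle e^{t\ell^T\hat{\mathcal N}_\lambda}\big\rangle_{\hat\sigma_\lambda}\,e^{-t^2\ell^TD_\lambda\ell/4}=1 .\tag{C4}$$

Fix $z=\ell_1+i\ell_2$ with $\ell_1,\ell_2\in\mathbb R^{2M}$. Put $\ell_\theta=\ell_1\cos\theta+\ell_2\sin\theta$ and $c=\ell_1^T(Z_\lambda-\Sigma)\ell_2$. Direct multiplication shows

$$z^\dagger(H+\delta AA^T-H_\lambda)z=2\,\overline{\ell_\theta^TD_\lambda\ell_\theta}+2c .$$

Insert $\ell=\ell_\theta$ into Eq. (C4), average over $\theta$, and apply Eq. (C3) for each $\lambda$. Since $|c|\ge-c$, we obtain

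$$\int\mu_\delta(d\lambda)\,\exp\Big[-\frac{t^2}{8}\,z^\dagger(H+\delta AA^T-H_\lambda)z\Big]\le1\qquad\text{for all }t .$$

If the quadratic form were negative on a set of positive measure, the integral would diverge as $t\to\infty$. It is therefore nonnegative almost everywhere. Taking a countable dense set of vectors $z$ and a sequence $\delta\to0$ gives $H_\lambda\le H$ almost everywhere.

Since $Y_\lambda\ge0$, it follows that $iZ_\lambda\le H$. Thus $iZ_\lambda$ has at least $k$ negative eigenvalues. Their number is $\frac12\operatorname{rank}Z_\lambda\le r_\lambda$, which completes the proof of Result 2.

## Appendix D: Reductions with finite error

### 1. Lower bounds

We include the noise $G_{Y_\lambda}$ in the outcome as a random displacement, so that $Y_\lambda=0$. We work in the coordinates defined by $T$ and keep only the first $2q$ components of $\hat{\mathcal N}_\lambda$.

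*Commutators.* By Eq. (C1), these components have the commutator matrix $Z'-\Omega$, with $\operatorname{rank}Z'\le2r$. An orthogonal transformation groups them into $q$ mutually commuting pairs with $[\hat u_j,\hat v_j]=ic_j$ and $c_j\ge0$. The singular values of $Z'-\Omega$ are the $c_j$, each counted twice.

On $\ker Z'$, whose dimension is at least $2(q-r)$, the matrix $Z'-\Omega$ preserves lengths. Hence at least $q-r$ of the $c_j$ satisfy $c_j\ge1$.

*A random quadrature.* Draw $\ell\in\mathbb R^{2q}$ with independent centered normal components of variance 2, and let $\xi=\xi_\ell$. The distribution of $\ell$ is rotation invariant. For fixed $\lambda$, the average of $e^{it\ell^T\hat{\mathcal N}_\lambda}$ therefore factorizes over the pairs.

A pair with $c_j=0$ contributes $e^{-t^2(\hat u_j^2+\hat v_j^2)}$. A pair with $c_j>0$ defines a mode, and its contribution is phase invariant. It is thus diagonal in the Fock basis. The characteristic function of a Fock state gives the entries

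$$\int_0^\infty e^{-x}\,e^{-c_jt^2x}L_{n_j}(2c_jt^2x)\,dx=\frac{(1-c_jt^2)^{n_j}}{(1+c_jt^2)^{n_j+1}},$$

where $L_{n_j}$ is a Laguerre polynomial.

Consequently, the law of $\xi$ is a mixture over $\lambda$, the photon numbers $n_j$ and the values of the commuting pairs. Each component has moments $\mathbb E\,\xi^{2m}=(2m)!\,a_m$, where

$$\sum_ma_ms^m=e^{bs}\prod_{j:\,c_j>0}\frac{(1+c_js)^{n_j}}{(1-c_js)^{n_j+1}},\qquad b\ge0 .\tag{D1}$$

*Moments.* Every factor in Eq. (D1) has nonnegative coefficients and constant term one. Comparison with $(1-s)^{-(q-r)}$ gives

$$a_m\ge C_m:=\binom{m+q-r-1}{m}.$$

The coefficient sequences of $e^{bs}$, $1+cs$ and $(1-cs)^{-1}$ are log-concave and have no internal zeros. This property is preserved under convolution [20]. Thus $a_{m+1}/a_m$ is nonincreasing, and $a_0=1$ gives $a_{2m}\le a_m^2$.

Within each component, the variable $U=\xi^{2m}/[(2m)!\,a_m]$ therefore satisfies

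$$\mathbb EU=1,\qquad\mathbb EU^2\le\beta:=\binom{4m}{2m}.$$

*A bounded test function.* For $f_0>0$, define $f(\xi)=\min\{\xi^{2m}/[(2m)!\,C_m],\,f_0\}$. Then $f\ge\min\{U,f_0\}\ge U-U^2/(4f_0)$. For each component, and hence for the mixture,

$$\mathbb Ef\ge1-\beta/(4f_0).\tag{D2}$$

Now average the Gaussian of Eq. (C2) over $\ell$. As $\delta\to0$, its moment of order $2m$ tends to $(2m)!$ times the coefficient of $s^m$ in $\prod_{a\le2q}(1-y_as)^{-1/2}$.

This coefficient is $h_m(\nu_1,\dots,\nu_q)$ if all $\nu_j>0$. If $\nu_j=0$, squeezing mode $j$ in the definitions of $T$ and $S$ makes both $y_{2j-1}$ and $y_{2j}$ arbitrarily small, so the same value is approached. Since $0\le f\le f_0$, Eq. (C2) gives

$$\mathbb Ef\le h_m/C_m+f_0\epsilon\tag{D3}$$

up to an arbitrarily small term.

Suppose $g=1-h_m/C_m>0$. Equations (D2) and (D3) give $f_0\epsilon\ge g-\beta/(4f_0)$. The choice $f_0=\beta/(2g)$ yields $\epsilon\ge g^2/\beta$, which is Eq. (15).

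For $m=1$ and $q=k>r$, Eq. (15) implies $(k-r)-\sum_{j\le k}\nu_j\le\sqrt{6\epsilon}\,(k-r)$. This gives the lower bound in Eq. (16), which is trivial for $r\ge k$.

### 2. Upper bound

We start from the reduction of Result 1 and measure some of its modes in a random basis. Random subspaces are used similarly, in finite dimensions, in Ref. [9]. Put $\epsilon'=\epsilon/4$.

*Construction.* Modes with $\nu_j\le1/k$ are kept. The others are sorted into at most $1+2\ln k/\epsilon'$ groups, within each of which the $\nu_j$ differ by a factor of at most $1+\epsilon'$. Let group $b$ have $N_b$ modes and total noise $\nu^{(b)}=\sum_{j\in b}\nu_j$.

If $\nu^{(b)}<\epsilon'^{-2}$, we keep the whole group. Otherwise, we apply a Haar-random passive transformation to it, heterodyne $M_b=\lceil\nu^{(b)}\rceil\le N_b$ modes, and keep the rest without smoothing. The transformation is undone in $X_\lambda$ and $d_\lambda$, with the heterodyne results entering $d_\lambda$.

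*Number of modes.* Each group retains at most $N_b-\nu^{(b)}+\epsilon'^{-2}$ modes. The modes with $\nu_j\le1/k$ have a total noise of at most one. Hence

$$r\le\kappa+1+\epsilon'^{-2}(1+2\ln k/\epsilon')\le\kappa+128\,\epsilon^{-3}(1+\ln k).$$

*Error.* For fixed random transformations, the prediction has the form of Eq. (3). For each measured group, the block of $TYT^T$ is replaced by the projector onto the heterodyned modes.

Fix $\ell$, and let $\ell_b$ be its part in group $b$ in the coordinates defined by $T$. Let $v_b$ and $v_b^0$ be the predicted and true contributions of this group to $\ell^TY\ell$. For $\ell_b\neq0$, the ratio $v_b/|\ell_b|^2$ has a beta distribution with parameters $M_b$ and $N_b-M_b$ (it equals one if $M_b=N_b$). Its mean is $M_b/N_b$, and its relative standard deviation is at most $M_b^{-1/2}\le\epsilon'$.

Both $v_b^0/|\ell_b|^2$ and $\nu^{(b)}/N_b$ are averages of the $\nu_j$ in the group, and $1\le M_b/\nu^{(b)}\le1+\epsilon'^2$. Therefore

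$$|\mathbb Ev_b-v_b^0|\le2\epsilon'v_b^0,\qquad\mathbb E|v_b-v_b^0|\le4\epsilon'v_b^0 .$$

Summing over the groups, the total predicted and true noises obey $\mathbb E|v-v^0|\le\epsilon v^0$. In particular, $v=0$ if $v^0=0$.

For $0<v_1\le v_2$ we have $G_{v_2}\ge\sqrt{v_1/v_2}\,G_{v_1}$ pointwise. The total variation distance between $G_v$ and $G_{v^0}$ is thus at most $|v/v^0-1|$. This distance is convex and does not increase under convolution with the distribution of $\ell^TA\hat\Gamma_{\rm in}$. The error is therefore at most $\epsilon$, which completes the proof of Result 3.

### 3. Two modes close to the threshold

Let $k=2$ and $\nu_1=\nu_2=\nu=1-\Delta$. Then $h_m=(m+1)\nu^m\le1/2$ for some $m=O(\Delta^{-1}\ln\Delta^{-1})$. For $r=1$, Eq. (15) gives $\epsilon\ge16^{-m}/4$.

For the upper bound, apply a Haar-random passive transformation and heterodyne one mode. To the other mode, add isotropic classical noise with Fourier transform $\varphi(|\ell'|^2/4)$, where $\ell'\in\mathbb R^2$.

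For $\ell\in\mathbb R^4$, the fraction of $|\ell|^2$ in the retained mode is uniform on $[0,1]$. With $x=|\ell|^2/4$, the averaged noise has the Fourier transform

$$\frac1x\int_0^xe^{-(x-x')}\varphi(x')\,dx' .$$

This equals the required $e^{-\nu x}$ for $\varphi(x)=(1+\Delta x)e^{-\nu x}$. The corresponding noise density is

$$\nu^{-1}\big(1-\Delta|\zeta|^2/\nu\big)\,G_{\nu\mathbb I}(\zeta),$$

whose negative part has weight $\Delta e^{-1/\Delta}/\nu$. Replacing the density by its normalized positive part changes the weight of any event by at most this amount. The result is a one-mode reduction with $\epsilon\le\Delta e^{-1/\Delta}/(1-\Delta)$.
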